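\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A polynomial bound for expansion in $\mathrm{SL}_{d}(\mathbb{Z}/p^{n}\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

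\begin{abstract} Let $S \subset \SL_{d}(\Z)$ be a finite symmetric set which contains the identity and generates a Zariski dense subgroup. By work of Bourgain, Gamburd and Varj\'u, the Cayley graphs of $S$ modulo $q$ are expanders. How the spectral gap depends on $S$ is much less well understood. I prove that, for prime power moduli, the gap is at least an inverse polynomial in the number of digits of the generators. If the entries of the matrices in $S$ are at most $e^{h}$ in absolute value, $h \geq 2$, and $S$ generates $\SL_{d}(\Z/p^{n}\Z)$, then
\begin{displaymath} \gap(S,p^{n}) \geq ch^{-C}. \end{displaymath}
Here $C$ depends only on $d$, and $c > 0$ only on $d$ and $|S|$. In particular, the bound is uniform in both $p$ and $n$.

The result is deduced from a decay estimate for general measures on $\SL_{d}(\Z_{p})$, whose exponent is polynomial in the non-concentration exponent of the measure. \end{abstract}

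\maketitle

\tableofcontents

\section{Introduction}

This paper is about the size of the spectral gap in the congruence quotients of a subgroup of $\SL_{d}(\Z)$. The integer $d \geq 2$ is fixed throughout.

\subsection{Expansion in congruence quotients} The quantities of interest are the following.

\begin{definition}[Height and gap] A finite set $S \subset \SL_{d}(\Z)$ is \emph{admissible}, if $1 \in S = S^{-1}$, and $S$ generates a Zariski dense subgroup of $\SL_{d}$. Its \emph{height} $h(S)$ is the least $h \geq 2$ such that all entries of all matrices in $S$ have absolute value at most $e^{h}$. Let $\mu_{S}$ be the uniform probability measure on $S$. For $q \geq 2$, write
\begin{displaymath} \gap(S,q) := 1 - \max_{\rho} \|\rho(\mu_{S})\|, \end{displaymath}
where $\rho$ ranges over the non-trivial irreducible unitary representations of $\SL_{d}(\Z/q\Z)$. \end{definition}

Bourgain and Gamburd showed that $\gap(S,q)$ stays bounded away from zero when $d = 2$ and $q$ is a large prime \cite{BG1}. They then treated the powers of a fixed large prime \cite{BG2}. For general moduli, the result is due to Bourgain and Varj\'u \cite{BV}:

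\begin{thm}[Bourgain--Varj\'u] For every admissible $S$, there is $c(S) > 0$ such that $\gap(S,q) \geq c(S)$ whenever $S$ generates $\SL_{d}(\Z/q\Z)$. \end{thm}

This phenomenon is known as super-approximation. For other algebraic groups, see Salehi Golsefidy \cite{SG} and He and de Saxc\'e \cite{HS}.

How small can $c(S)$ be? It is an open problem, in the spirit of Lubotzky and Weiss \cite{LW}, whether $c(S)$ can be chosen to depend only on $d$ and $|S|$. Becker and Breuillard \cite{BB1,BB2} obtained such uniformity for almost all prime moduli. For all large primes and $d = 2$, Kowalski \cite{Ko} made the argument of \cite{BG1} explicit, and his bound is exponentially small in $h(S)$. For higher prime powers, I know of no published bound in terms of $h(S)$. There is a bound independent of the height, due to Varj\'u \cite[Corollary 4]{Va}, but it decays with $q$:

\begin{thm}[Varj\'u]\label{varju} Let $1 \in S \subset \SL_{d}(\widehat{\Z})$ be a finite set generating a dense subgroup. Then $\gap(S,q) \geq c(\log q)^{-C}$ for all $q \geq 2$, where $C = C(d)$ and $c = c(d,|S|) > 0$. \end{thm}

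The main result of the paper is that, for prime powers, $\log q$ can be replaced by the height.

\begin{thm}\label{main} Let $S \subset \SL_{d}(\Z)$ be admissible, and let $q$ be a prime power such that $S$ generates $\SL_{d}(\Z/q\Z)$. Then
\begin{displaymath} \gap(S,q) \geq c \, h(S)^{-C}, \end{displaymath}
where $C$ depends only on $d$, and $c > 0$ depends only on $d$ and $|S|$. \end{thm}

In particular, the diameter of the Cayley graph is $O_{d,|S|}(h(S)^{C}\log q)$. For a concrete example, let $m \geq 2$, and let $S_{m}$ consist of the identity and the matrices
\begin{displaymath} \begin{pmatrix} 1 & \pm m \\ 0 & 1 \end{pmatrix}, \qquad \begin{pmatrix} 1 & 0 \\ \pm m & 1 \end{pmatrix}. \end{displaymath}
Then $\gap(S_{m},p^{n}) \geq c(\log m)^{-C}$ for all primes $p \nmid m$ and all $n \geq 1$, with absolute constants.

Theorem \ref{main} does not settle the uniformity problem, and its proof does not cover moduli with several prime factors. I have made no attempt to compute $C$.

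\subsection{Non-concentrated measures} Most of the proof concerns arbitrary measures on the group $G := \SL_{d}(\Z_{p})$. Write
\begin{displaymath} G_{n} := \SL_{d}(\Z/p^{n}\Z), \qquad \frg := \mathfrak{sl}_{d}(\Z_{p}), \qquad \calE := \End_{\Z_{p}}(\frg), \end{displaymath}
and let $\Ad \colon G \to \calE$ be the action by conjugation. An irreducible representation has \emph{level $n$}, if it factors through $G_{n}$ but not through $G_{n - 1}$.

\begin{definition}\label{nonConcentration} A \emph{hyperplane modulo $p^{m}$} is a set of the form
\begin{displaymath} \{g \in G : \ell(\Ad g) \equiv 0 \bmod p^{m}\}, \end{displaymath}
where $\ell \colon \calE \to \Z_{p}$ is linear and surjective. Let $0 < \kappa \leq \tfrac{1}{2}$. A probability measure $\nu$ on $G$ is \emph{$\kappa$-non-concentrated up to level $n$}, if every hyperplane modulo $p^{m}$ has $\nu$-measure at most $p^{-\kappa m}$, whenever $m \leq n$ and $p^{m} \geq \exp(\kappa^{-2})$. \end{definition}

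Translates of hyperplanes are hyperplanes, so the property is inherited by convolution powers.

\begin{thm}\label{mainMeasures} There is a constant $C = C(d)$ such that the following holds for every prime $p$. Let $\nu$ be a symmetric probability measure on $G$, which is $\kappa$-non-concentrated up to level $n$. If $p^{n} \geq \exp(\kappa^{-C})$, then
\begin{displaymath} \|\rho(\nu)\| \leq p^{-\kappa^{C}n} \end{displaymath}
for every irreducible unitary representation $\rho$ of level $n$. \end{thm}

\subsection{Outline of the paper} Section \ref{reductions} deduces Theorem \ref{main} from Theorem \ref{mainMeasures}, applied with $\kappa$ of order $1/h(S)$. Section \ref{measureSection} reduces Theorem \ref{mainMeasures} to a statement about product sets, Theorem \ref{growth}, which is proved in Section \ref{growthSection}.

The framework is that of Bourgain and Gamburd: one convolves a measure with itself until it is nearly uniform, and then uses the multiplicity argument of Sarnak and Xue \cite{SX}. In the usual implementation, each doubling of the length of the walk raises the ``dimension'' of the measure by a fixed amount $\epsilon \lesssim \kappa$. The length of the walk is therefore exponential in $1/\kappa$. Here the dimension $t$ will instead increase to $(1 + c)t$ at every step, with $c = c(d) > 0$, so that $O(\log(1/\kappa))$ steps suffice.

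Two observations make this possible. The first is that two parameters of the argument can be kept apart: the dimension $t$, and the much smaller exponent $\epsilon$ governing the mass of exceptional sets. A suitable Balog--Szemer\'edi--Gowers lemma produces a set of small growth whose measure is controlled by $\epsilon$ alone. As a result, the original non-concentration hypothesis remains usable even when $t$ is far larger than $\kappa$.

The second is that the sum-product problem becomes easy, if one is allowed to increase the modulus slightly. From a sparse set of residues modulo $p^{u}$, a few ring operations produce quadratically many residues modulo $p^{\lfloor 1.1u \rfloor}$. This can be transferred to the group, because multiplication in $G$ is linear between the moduli $p^{a}$ and $p^{2a}$. The combination of linearisation, commutators and sum-product estimates is familiar from \cite{GS,BG2,SG}. The point here is that the number of group operations does not depend on $\kappa$.

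\subsection{Some notation} The constants $C \geq 1$ and $c > 0$, and those implicit in the $O$-notation, depend only on $d$ unless stated otherwise. Write
\begin{displaymath} D := d^{2} - 1 \quad \text{and} \quad N := D^{2} \end{displaymath}
for the ranks of $\frg$ and $\calE$. The matrix units are denoted by $e_{ij}$. The $p$-adic valuation is $v$; for a matrix, this means the least valuation of an entry. The \emph{depth} of $g \in G$ is $v(g - 1)$, and $K_{n}$ is the group of elements of depth at least $n$. Thus $|K_{m}/K_{n}| = p^{D(n - m)}$ for $1 \leq m \leq n$, and $|G_{n}| \leq p^{Dn}$.

If $A$ is a subset of $G$ or $\Z_{p}$, then $|A|_{n}$ is the number of residues of $A$ modulo $p^{n}$. A measure on $G$ and its image in $G_{n}$ are denoted by the same letter.

\section{Reduction to non-concentrated measures}\label{reductions}

The following is a special case of \cite[Theorem 1.3]{BB1}. That theorem applies, because an admissible set is not contained in a coset of a proper algebraic subgroup.

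\begin{thm}[Becker--Breuillard]\label{BB} Let $S$ be admissible, and let $V \subset \SL_{d}$ be a proper closed subvariety. Then
\begin{displaymath} \mu_{S}^{\ast r}(V) \leq C\deg(V) e^{-cr/|S|}, \qquad r \geq 1. \end{displaymath} \end{thm}

\begin{lemma}\label{walkLemma} Let $S$ be admissible, $h = h(S)$, and $\kappa = c_{0}/(|S|h)$, where $c_{0} = c_{0}(d) > 0$ is small enough. If $l \geq \log p^{n}$, then $\mu_{S}^{\ast l}$ is $\kappa$-non-concentrated up to level $n$. \end{lemma}

\begin{proof} Fix $m \leq n$ with $p^{m} \geq \exp(\kappa^{-2})$. Using a basis of $\mathfrak{sl}_{d}(\Z)$, view $\Ad g$ as a vector in $\Z^{N}$. For $g \in S^{r}$, its coordinates are at most $e^{Chr}$ in absolute value. So, if $C_{0} = C_{0}(d)$ is large enough, and
\begin{displaymath} r := \lfloor (m\log p)/(C_{0}h) \rfloor \leq l, \end{displaymath}
then the determinant of any $N$ such vectors has absolute value less than $p^{m}$. For $c_{0}$ small, one also has $r \geq (m \log p)/(2C_{0}h)$.

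If $g_{1},\ldots,g_{N} \in S^{r}$ lie in a hyperplane modulo $p^{m}$, then this determinant is divisible by $p^{m}$, and hence zero. Consequently, the elements of $S^{r}$ in the hyperplane satisfy an equation $\ell_{0}(\Ad g) = 0$, where $\ell_{0}$ is a non-zero rational linear form. The equation defines a subvariety of bounded degree. The subvariety is proper by Burnside's theorem, since the adjoint representation is absolutely irreducible in characteristic zero. By Theorem \ref{BB}, the hyperplane has $\mu_{S}^{\ast r}$-measure at most
\begin{displaymath} Ce^{-cr/|S|} \leq Cp^{-2\kappa m} \leq p^{-\kappa m}, \end{displaymath}
if $c_{0}$ is small enough. The same holds for all translates of the hyperplane, so the bound passes from $\mu_{S}^{\ast r}$ to $\mu_{S}^{\ast l}$. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{mainMeasures}] Let $q$ be a power of $p$, and let $\rho$ be an irreducible representation of level $n \geq 1$, where $p^{n} \mid q$. Let $\kappa$ be as in Lemma \ref{walkLemma}.

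If $p^{n} \geq \exp(\kappa^{-C})$, apply Theorem \ref{mainMeasures} to $\mu_{S}^{\ast l}$ with $l = \lceil \log p^{n} \rceil$. Since $\rho(\mu_{S})$ is self-adjoint, the result is
\begin{displaymath} \|\rho(\mu_{S})\| \leq \exp(-\kappa^{C}/2). \end{displaymath}

Assume then that $p^{n} < \exp(\kappa^{-C})$. Since $S$ generates $G_{n}$, every elementary matrix $1 + e_{ij}$ is the product of an element of $\langle S \rangle$ and an element of $\SL_{d}(\Z) \cap K_{n}$. Adding the latter elements and their inverses to $S$ gives a generating set $S'$ of $\SL_{d}(\Z)$ with $|S'| \leq |S| + 2d^{2}$. By Theorem \ref{varju},
\begin{displaymath} \gap(S',p^{n}) \geq c(d,|S|)\kappa^{O(1)}. \end{displaymath}
On $G_{n}$, the measure $\mu_{S'}$ is a convex combination of $\mu_{S}$ and the point mass at $1$. Hence the eigenvalues of $\rho(\mu_{S})$ are at most $1 - \gap(S',p^{n})$. They are at least $-1 + 2/|S|$, because $1 \in S$. This completes the proof. \end{proof}

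\section{Proof of Theorem \ref{mainMeasures}}\label{measureSection}

The following result on product sets will be proved in Section \ref{growthSection}. Note that its constants do not depend on the ratio between $H$ and $\log p^{n}$.

\begin{thm}\label{growth} There exist positive integers $L,k$ and numbers $H_{0},\gamma > 0$, depending only on $d$, such that the following holds for all primes $p$, all $n \geq 1$, and all $H \geq H_{0}$. Let $1 \in A = A^{-1} \subset G$, and assume that
\begin{itemize}
\item[(A1)] $|A|_{\lceil n/L \rceil} \geq e^{H}$,
\item[(A2)] the $\Z_{p}$-span of $\Ad(A)$ contains $p^{y}\calE$ for some integer $y \geq 0$ with $p^{y} \leq e^{\gamma H}$.
\end{itemize}
Then
\begin{displaymath} |A^{k}|_{n} \geq \min\{e^{2LH},p^{(D - 1/8)n}\}. \end{displaymath} \end{thm}

\subsection{Finding a set of small growth} The next two lemmas are variants of the Balog--Szemer\'edi--Gowers theorem. The proofs use dependent random choice and Ruzsa's triangle inequality, as in \cite{SSV,Ta}. I include them, because it is essential that the lower bounds on measure do not involve the parameter $\Delta$.

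In both lemmas, $R > 0$, $\Delta \geq 1$ and $0 < \eta \leq 1$. The measures $\alpha,\beta$ live on a finite group, have total mass at most $1$, and give mass at most $1/R$ to every point. The set $E$ satisfies $|E| \leq \Delta R$.

\begin{lemma}\label{BSG1} If $(\alpha \ast \beta)(E) \geq \eta$, then there is a set $X$ with
\begin{displaymath} (\alpha|_{X} \ast \beta)(E) \geq \eta^{2}/16 \quad \text{and} \quad |XX^{-1}| \leq C\eta^{-5}\Delta^{4}R. \end{displaymath} \end{lemma}

\begin{proof} Let $U$ be the set of points $a$ with $\beta(a^{-1}E) \geq \eta/2$, and write $U_{b} := U \cap Eb^{-1}$. Then $\int \alpha(U_{b}) \, d\beta(b) \geq \eta/2$. Let $P$ be the set of pairs $(a,a')$ with $\beta(a^{-1}E \cap a'^{-1}E) < \eta^{2}/100$. By Cauchy--Schwarz and Fubini,
\begin{displaymath} \int \left[\alpha(U_{b})^{2} - 16(\alpha \times \alpha)(P \cap (U_{b} \times U_{b})) \right] d\beta(b) \geq \frac{\eta^{2}}{4} - \frac{16\eta^{2}}{100} \geq \frac{\eta^{2}}{16}. \end{displaymath}
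Fix $b$ such that the integrand is at least $\eta^{2}/16$. Then $\alpha(U_{b}) \geq \eta/4$. Let $X$ consist of those $a \in U_{b}$ for which
\begin{displaymath} \alpha(\{a' \in U_{b} : (a,a') \in P\}) \leq \alpha(U_{b})/4. \end{displaymath}
Markov's inequality gives $\alpha(X) \geq \tfrac{3}{4}\alpha(U_{b}) \geq \eta/8$. Since $X \subset U$, the first claim follows.

Let $a,a' \in X$. The points $a_{1} \in U_{b}$ with $(a,a_{1}),(a',a_{1}) \notin P$ have $\alpha$-measure at least $\eta/8$. So, there are at least $c\eta^{5}R^{3}$ triples $(b_{1},a_{1},b_{2})$ such that all four bracketed elements in
\begin{displaymath} aa'^{-1} = (ab_{1})(a_{1}b_{1})^{-1}(a_{1}b_{2})(a'b_{2})^{-1} \end{displaymath}
belong to $E$. Distinct triples give distinct quadruples. Hence $c\eta^{5}R^{3}|XX^{-1}| \leq |E|^{4}$. \end{proof}

\begin{lemma}\label{BSG2} If $\alpha^{\ast 3}(E) \geq \eta$, then there is a set $Y$ with $\alpha(Y) \geq (\eta/2)^{C}$ and
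\begin{displaymath} |(YY^{-1})^{j}| \leq (2\Delta/\eta)^{Cj}R, \qquad j \geq 1. \end{displaymath} \end{lemma}

\begin{proof} Apply Lemma \ref{BSG1} to $\alpha$ and $\alpha \ast \alpha$ to obtain a set $X$. Then apply it in the opposite group to $\alpha$ and $\alpha|_{X} \ast \alpha$ to obtain a set $Z$. These sets satisfy
\begin{displaymath} (\alpha|_{X} \ast \alpha \ast \alpha|_{Z})(E) \geq \eta_{1} := c\eta^{4} \quad \text{and} \quad |XX^{-1}|,|Z^{-1}Z| \leq (2\Delta/\eta)^{C}R. \end{displaymath}
In particular, $|X|,|Z| \geq \eta_{1}R$. Let $Y$ consist of the points $b$ with
\begin{displaymath} (\alpha \times \alpha)(\{(a_{1},z_{1}) \in X \times Z : a_{1}bz_{1} \in E\}) \geq \eta_{1}/2. \end{displaymath}
Then $\alpha(Y) \geq \eta_{1}/2$. If $(a,b,z) \in X \times Y \times Z$, the identity
\begin{displaymath} abz = (aa_{1}^{-1})(a_{1}bz_{1})(z_{1}^{-1}z) \end{displaymath}
gives at least $\eta_{1}R^{2}/2$ representations of $abz$ as a product of elements of $XX^{-1}$, $E$ and $Z^{-1}Z$. Therefore $|XYZ| \leq (2\Delta/\eta)^{C}R$.

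Write $A = YY^{-1}$. Ruzsa's triangle inequality $|UV^{-1}||W| \leq |UW||VW|$ yields
\begin{displaymath} |XAX^{-1}| \leq \frac{|XYZ|^{2}}{|Z|} \quad \text{and} \quad |XA^{j + 1}X^{-1}| \leq \frac{|XA^{j}X^{-1}||XAX^{-1}|}{|X|}. \end{displaymath}
The lemma follows by induction, since $|A^{j}| \leq |XA^{j}X^{-1}|$. \end{proof}

\subsection{Increasing the dimension} Fix $p,n$ and $\kappa$ for the rest of the section.

\begin{definition} A probability measure $\nu$ on $G$ is \emph{$(t,\epsilon)$-spread}, if the following holds for all $m \leq n$ with $p^{m} \geq \exp(\epsilon^{-2})$: every set $E \subset G_{m}$ with $|E| \leq p^{tm}$ has $\nu(E) \leq p^{-\epsilon m}$. \end{definition}

\begin{proposition}\label{step} There is a constant $c_{1} = c_{1}(d) \in (0,1)$ with the following property. Assume that $\nu$ is $\kappa$-non-concentrated up to level $n$ and $(t,\epsilon)$-spread, where
\begin{displaymath} \kappa/2 \leq t \leq D - 1/4 \quad \text{and} \quad 0 < \epsilon \leq \kappa^{2}. \end{displaymath}
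Then $\nu^{\ast 3}$ is $((1 + c_{1})t,c_{1}\epsilon)$-spread. \end{proposition}

\begin{proof} The constant $c_{1}$ will be small compared to all the constants in Theorem \ref{growth} and Lemma \ref{BSG2}. Suppose that the conclusion fails. Then there are $m \leq n$ and $E \subset G_{m}$ such that, with $q = p^{m}$,
\begin{equation}\label{counterAss} \log q \geq (c_{1}\epsilon)^{-2}, \qquad |E| \leq q^{(1 + c_{1})t}, \qquad \nu^{\ast 3}(E) > \eta := q^{-c_{1}\epsilon}. \end{equation}
Note that $\eta \leq e^{-1/c_{1}}$ and $\epsilon \leq t$.

At most $q^{t}$ points of $G_{m}$ have $\nu$-mass exceeding $q^{-t}$, so these points have total mass at most $q^{-\epsilon} \leq \eta/6$. Let $\alpha$ be the restriction of $\nu$ to the other points. Then $\alpha^{\ast 3}(E) \geq \eta/2$. Apply Lemma \ref{BSG2} with $R = q^{t}$ and $\Delta = q^{c_{1}t}$. Let $Y \subset G$ be the preimage of the resulting set, and let $A := YY^{-1}$. Then
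\begin{equation}\label{smallGrowth} \nu(Y) \geq \eta^{C} \quad \text{and} \quad |A^{k}|_{m} \leq q^{(1 + Ckc_{1})t}. \end{equation}

I claim that $A$ satisfies the hypotheses of Theorem \ref{growth} at level $m$, with
\begin{displaymath} x := \lceil m/L \rceil \quad \text{and} \quad H := tx\log p \geq \frac{\kappa \log q}{2L}. \end{displaymath}
The first inequality in \eqref{counterAss} gives $H \geq H_{0}$ and $p^{x} \geq \exp(\epsilon^{-2})$. Moreover, $\nu(Y) \geq \eta^{C} > p^{-\epsilon x}$. Since $\nu$ is $(t,\epsilon)$-spread, it follows that $|A|_{x} \geq |Y|_{x} > e^{H}$. This is (A1).

Let $y$ be least such that the $\Z_{p}$-span of $\Ad(Y)$ contains $p^{y}\calE$, allowing $y = \infty$. Put $y_{0} = \min\{y,m\}$. By the theory of elementary divisors, $Y$ lies in a hyperplane modulo $p^{y_{0}}$. The non-concentration hypothesis now implies
\begin{displaymath} y_{0}\log p \leq \max\{\kappa^{-2},C\kappa^{-1}\log(1/\eta)\} \leq Cc_{1}\kappa \log q. \end{displaymath}
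The right hand side is smaller than both $\log q$ and $\gamma H$. Hence $y = y_{0}$, and (A2) holds, because $A$ contains a translate of $Y$.

Since $LH \geq t\log q$ and $t \leq D - 1/4$, Theorem \ref{growth} gives
\begin{displaymath} |A^{k}|_{m} \geq \min\{q^{2t},q^{D - 1/8}\} \geq q^{(1 + 1/(8D))t}. \end{displaymath}
This contradicts \eqref{smallGrowth}, if $c_{1}$ is small enough. \end{proof}

\subsection{Concluding the proof of Theorem \ref{mainMeasures}} I first recall a standard bound.

\begin{lemma}\label{dimension} An irreducible representation $\rho$ of level $n$ has dimension at least $p^{n}/8$. \end{lemma}

\begin{proof} The normal closure of $1 + p^{n - 1}e_{12}$ in $G_{n}$ is $K_{n - 1}/K_{n}$. Indeed, elementary matrices generate $G_{1}$, and the conjugates of $e_{12}$ span $\mathfrak{sl}_{d}(\F_{p})$. So, the restriction of $\rho$ to $\{1 + xe_{12}\} \cong \Z/p^{n}\Z$ contains a faithful character $\chi$. Conjugating by $\diag(u,u^{-1},1,\ldots,1)$, one sees that it also contains $x \mapsto \chi(u^{2}x)$ for every unit $u$. There are at least $p^{n}/8$ such characters. \end{proof}

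Let $\nu$ be as in Theorem \ref{mainMeasures}. Every coset of $K_{m}$ lies in a hyperplane modulo $p^{m}$, so $\nu$ is $(\kappa/2,\kappa^{2})$-spread. Iterating Proposition \ref{step}, one finds $j \leq C\log(1/\kappa)$ such that $\nu^{\ast 3^{j}}$ is $(D - 1/4,\epsilon)$-spread, where $\epsilon = c_{1}^{j}\kappa^{2}$. Both $3^{j}$ and $1/\epsilon$ are at most $\kappa^{-O(1)}$. Thus, the hypothesis of the theorem guarantees that $q := p^{n} \geq \exp(\epsilon^{-2})$.

On $G_{n}$, write $\nu^{\ast 3^{j}} = \alpha + \beta$, where $\alpha \leq q^{-D + 1/4}$ pointwise, and $\beta$ has mass at most $q^{-\epsilon}$. By Plancherel's formula and Lemma \ref{dimension},
\begin{displaymath} \|\rho(\alpha)\|^{2} \leq \frac{|G_{n}|}{\dim \rho}\sum_{g \in G_{n}} \alpha(g)^{2} \leq 8q^{-3/4}. \end{displaymath}
Since $\nu$ is symmetric and $\epsilon \leq 1/4$, it follows that
\begin{displaymath} \|\rho(\nu)\|^{3^{j}} \leq 3q^{-3/8} + q^{-\epsilon} \leq q^{-\epsilon/2}. \end{displaymath}
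This proves Theorem \ref{mainMeasures}.

\section{A growth theorem for product sets}\label{growthSection}

This section contains the proof of Theorem \ref{growth}. It relies on a sum-product statement, whose proof is postponed to the end. For $T \subset \Z_{p}$, let $\langle T \rangle_{j}$ be the set of sums of at most $j$ terms, each of which is, up to sign, a product of at most $j$ elements of $T$.

\begin{proposition}\label{ringProp} For every $M \geq 1$, there is an integer $k_{1} = k_{1}(M)$ such that the following holds for all primes $p$. Let $T \subset \Z_{p}$ satisfy $|T|_{u} \geq p^{su}$, where $u \geq 1$ and $s > 0$. Then there exist $\lambda \in \Z_{p}$, a set $B \subset \Z_{p}$ and an integer $m$ such that
\begin{displaymath} \lambda B \subset \langle T \rangle_{k_{1}}, \qquad v(\lambda) \leq k_{1}u, \qquad u \leq m \leq k_{1}u, \end{displaymath}
and either $|B|_{m} \geq p^{Msm}$ or $|B|_{m} = p^{m}$. \end{proposition}

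\subsection{Choosing the parameters} Set
\begin{displaymath} M := 128N, \qquad k_{1} := k_{1}(M), \qquad L := 256Dk_{1}. \end{displaymath}
Afterwards, $\gamma$ is chosen small and $H_{0}$ large. Let $A$ be as in Theorem \ref{growth}, and let $w \geq 1$ be the least integer with $|A|_{w} \geq e^{H}$. Then
\begin{equation}\label{wBounds} w \leq \lceil n/L \rceil \quad \text{and} \quad H \leq Dw\log p. \end{equation}
Increasing $y$ if necessary, assume that $y \geq v(dD)$. One still has $p^{y} \leq dDe^{\gamma H} \leq e^{2\gamma H}$, so $y \leq 2\gamma Dw$. For $\gamma$ small, this gives
\begin{equation}\label{yBound} y' := (2N + 3)y \leq w/100. \end{equation}
By Nakayama's lemma, there are $b_{1},\ldots,b_{N} \in A$ such that the span of the operators $\Ad b_{i}$ contains $p^{y}\calE$. It follows that
\begin{equation}\label{spanning} \sum_{i = 1}^{N} \Z_{p}\Ad(b_{i})W \supset p^{y + v(W)}\frg, \qquad W \in \frg \setminus \{0\}. \end{equation}

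If $g \in G$ has depth $a \geq 1$, then $\det g = 1$ forces $\tr(g - 1) \equiv 0 \bmod p^{2a}$. Hence
\begin{equation}\label{linearisation} g \equiv 1 + p^{a}V \bmod p^{2a} \quad \text{for some } V \in \frg \text{ with } v(V) = 0. \end{equation}
Modulo $p^{2a}$, multiplication in $K_{a}$ corresponds to addition in $\frg$, and conjugation corresponds to $\Ad$.

\subsection{Commutators and traces} The first lemma produces elements of roughly prescribed depth.

\begin{lemma}\label{commutators} Let $g,g' \in G$ have finite depths $a,a' > 2y$. Then, for some $i$, the commutator of $g$ and $b_{i}g'b_{i}^{-1}$ has depth in $[a + a',a + a' + 2y]$. \end{lemma}

\begin{proof} Let $V,V'$ correspond to $g,g'$ as in \eqref{linearisation}. If $V$ commutes modulo $p^{r}$, $r \geq 1$, with all off-diagonal matrix units, then $V$ is a unit scalar modulo $p^{r}$. Since $\tr V = 0$, this implies $r \leq v(d)$. So, there is $X \in \frg$ with $v([V,X]) \leq v(d) \leq y$. By \eqref{spanning}, there is an index $i$ with $v([V,\Ad(b_{i})V']) \leq 2y$.

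Write $g'' = b_{i}g'b_{i}^{-1}$. The depth of the commutator equals $v(gg'' - g''g)$, and
\begin{displaymath} gg'' - g''g \equiv p^{a + a'}[V,\Ad(b_{i})V'] \bmod p^{a + a' + \min\{a,a'\}}. \end{displaymath}
The lemma follows. \end{proof}

Proposition \ref{ringProp} will be applied to the set of traces
\begin{displaymath} T := \{D \cdot \tr(\Ad b) : b \in A^{2}\} \subset \Z_{p}. \end{displaymath}

\begin{lemma}\label{manyTraces} $|T|_{4w} \geq e^{H/(2N)}$. \end{lemma}

\begin{proof} Let $b \in A$. The residues of the $N$ numbers $D \cdot \tr(\Ad(bb_{i}))$ modulo $p^{w + 2y}$ determine $\Ad b$ modulo $p^{w}$. This determines $b$ modulo $p^{w}$ up to a scalar $d$-th root of unity, of which there are at most $2d$. Hence $e^{H} \leq |A|_{w} \leq 2d|T|_{4w}^{N}$. \end{proof}

The next lemma realises ring operations on $T$ as group operations on $A$. The trace identity in its proof is borrowed from the theory of polynomial identities, see Razmyslov \cite{Ra}.

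\begin{lemma}\label{scalars} For every $j \geq 1$, there is $j' = j'(d,j)$ such that the following holds. Let $g \in A^{j}$ have finite depth $a \geq 1$. Then there is $W \in \frg$ with $v(W) \leq y' - y$ such that, for all $\tau \in \langle T \rangle_{j}$ and $b \in A$, the set $A^{j'}$ contains an element congruent to
\begin{displaymath} 1 + p^{a}\tau \Ad(b)W \bmod p^{2a}. \end{displaymath} \end{lemma}

\begin{proof} Consider the Capelli polynomial on $\calE \cong M_{D}(\Z_{p})$,
\begin{displaymath} F(X_{1},\ldots,X_{N};Y_{0},\ldots,Y_{N}) := \sum_{\sigma} \operatorname{sgn}(\sigma) Y_{0}X_{\sigma(1)}Y_{1} \cdots X_{\sigma(N)}Y_{N}, \end{displaymath}
where $\sigma$ runs over the permutations of $\{1,\ldots,N\}$. If the $X_{i}$ are the $N$ distinct matrix units, one can choose matrix units $Y_{i}$ so that only the identity permutation contributes, and $F$ equals a matrix unit. By multilinearity and (A2), one can therefore fix $X_{i},Y_{i} \in \Ad(A)$ such that the value $Z$ of $F$ satisfies $v(Z) \leq (2N + 1)y$.

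The polynomial $F$ is alternating in its first $N$ variables, and $N$ is the rank of $\calE$. Left multiplication by $Q \in \calE$ has trace $D \cdot \tr Q$ on $\calE$. Consequently,
\begin{displaymath} \sum_{i = 1}^{N} F(X_{1},\ldots,QX_{i},\ldots,X_{N};Y) = (D \cdot \tr Q)F(X_{1},\ldots,X_{N};Y) \end{displaymath}
identically. Apply this repeatedly with $Q \in \Ad(A^{2})$. It follows that, for $\tau \in \langle T \rangle_{j}$, the operator $\tau Z$ is a sum of $O_{j}(1)$ terms of the form $\pm \Ad b'$, with $b' \in A^{O_{j}(1)}$.

Let $V$ be as in \eqref{linearisation}. By \eqref{spanning}, there is an index $i$ such that $W := Z\Ad(b_{i})V$ satisfies $v(W) \leq v(Z) + y \leq y' - y$. Now $\tau \Ad(b)W$ is a sum of $O_{j}(1)$ terms $\pm \Ad(b'')V$, with $b'' \in A^{O_{j}(1)}$. The product of the corresponding elements $b''g^{\pm 1}b''^{-1}$ is the desired element. \end{proof}

Say that a set \emph{covers} $K_{z}/K_{z'}$, if every element of $K_{z}$ is congruent modulo $p^{z'}$ to an element of the set.

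\begin{lemma}\label{window} Let $\lambda B \subset \langle T \rangle_{j}$, where $B \subset \Z_{p}$, $|B|_{m} = p^{m}$ and $m > y'$. Write $f = v(\lambda)$. If $A^{j}$ contains an element of finite depth $a \geq f + m$, then $A^{Nj'}$ covers $K_{a + f + y'}/K_{a + f + m}$. \end{lemma}

\begin{proof} Modulo $p^{a + f + m}$, every element of $K_{a + f + y'}$ has the form $1 + p^{a}\lambda X$ with $X \in p^{y'}\frg$. Let $W$ be as in Lemma \ref{scalars}. By \eqref{spanning}, one can write $X \equiv \sum_{i} \beta_{i}\Ad(b_{i})W \bmod p^{m}$ with $\beta_{i} \in B$. Multiply the $N$ elements given by Lemma \ref{scalars} for the pairs $(\tau,b) = (\lambda\beta_{i},b_{i})$. \end{proof}

\subsection{The case $w \geq 2$} In this case, \eqref{wBounds} implies $n \geq Lw/2$. By the minimality of $w$, two elements of $A$ agree modulo $p^{w - 1}$ but not modulo $p^{w}$. So, $A^{2}$ contains an element of depth $w - 1$. Note that $w - 1 > 2y$ by \eqref{yBound}. Taking repeated commutators with this element as in Lemma \ref{commutators}, one obtains a sequence of depths whose increments lie in $[w/2,2w]$. Hence there is $j = O(1)$ with the following property:
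\begin{itemize}
\item[(D)] Every interval $[z,z + 2w]$ with $0 \leq z \leq 3Lw$ contains the depth of an element of $A^{j}$.
\end{itemize}

By Lemma \ref{manyTraces}, Proposition \ref{ringProp} applies to $T$ with $u = 4w$ and $s\log p = H/(8Nw)$. It gives $\lambda$, $B$ and $m$ with
\begin{displaymath} f := v(\lambda) \leq 4k_{1}w \quad \text{and} \quad 4w \leq m \leq 4k_{1}w. \end{displaymath}
The two alternatives of the proposition are treated separately.

\subsubsection{The alternative $|B|_{m} \geq p^{Msm}$} Let $I := \lceil Lw/(8m) \rceil$. For $0 \leq i < I$, use (D) to pick an element of $A^{j}$ whose depth $a_{i}$ satisfies
\begin{displaymath} a_{i} - (f + m + w + 2mi) \in [0,2w]. \end{displaymath}
Lemma \ref{scalars} gives $W_{i} \in \frg$ with $v(W_{i}) \leq w$, and elements $g_{i}(\beta) \in A^{O(1)}$ with
\begin{displaymath} g_{i}(\beta) \equiv 1 + p^{a_{i}}\lambda\beta W_{i} \bmod p^{2a_{i}}, \qquad \beta \in B. \end{displaymath}
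Put $z_{i} := a_{i} + f + v(W_{i})$. Then $z_{i} + m \leq 2a_{i}$. So $g_{i}(\beta) \in K_{z_{i}}$, and the residue of $g_{i}(\beta)$ modulo $p^{z_{i} + m}$ determines $\beta$ modulo $p^{m}$. Moreover,
\begin{displaymath} z_{i + 1} - z_{i} \geq 2m - 3w \geq m \quad \text{and} \quad z_{I - 1} + m \leq 2f + 3m + w + Lw/4 \leq n. \end{displaymath}
Consequently, the residue of $g_{0}(\beta_{0}) \cdots g_{I - 1}(\beta_{I - 1})$ modulo $p^{n}$ determines $\beta_{0},\beta_{1},\ldots,\beta_{I - 1}$ one after another, if the $\beta_{i}$ range over a set of representatives for $B$ modulo $p^{m}$. It follows that
\begin{displaymath} \log |A^{O(1)}|_{n} \geq I \cdot Msm\log p \geq \frac{Lw}{8} \cdot \frac{MH}{8Nw} = 2LH. \end{displaymath}

\subsubsection{The alternative $|B|_{m} = p^{m}$} Put $z_{0} := 2f + m + 4w$, so that
\begin{displaymath} z_{0} \leq 16k_{1}w \leq n/(8D). \end{displaymath}
Let $z = z_{0} + iw$, where $0 \leq i < 2L$. By (D), some element of $A^{j}$ has depth $a \in [z - f - 3w,z - f - w]$. Then
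\begin{displaymath} a \geq f + m, \qquad a + f + y' \leq z, \qquad a + f + m \geq z + w. \end{displaymath}
By Lemma \ref{window}, a bounded power of $A$ covers $K_{z}/K_{z + w}$. Multiplying these sets for $0 \leq i < 2L$, one sees that a bounded power of $A$ covers $K_{z_{0}}/K_{z_{0} + 2Lw}$. Recalling \eqref{wBounds},
\begin{displaymath} |A^{O(1)}|_{n} \geq p^{D\min\{2Lw,n - z_{0}\}} \geq \min\{e^{2LH},p^{(D - 1/8)n}\}. \end{displaymath}

\subsection{The case $w = 1$} Now $y = 0$ by \eqref{yBound}, and $p \geq e^{H_{0}/D}$ is large by \eqref{wBounds}. Let $\Gamma \subset G_{1}$ be the group generated by the image of $A$. By (A2), it acts irreducibly on $\mathfrak{sl}_{d}(\F_{p})$. I claim that $\Gamma = G_{1}$.

Suppose first that $p \nmid |\Gamma|$. Then Jordan's theorem applies, and $\Gamma$ has a normal abelian subgroup of index $O(1)$. Since $|\Gamma| \geq e^{H_{0}}$, this subgroup is not scalar. It is diagonalisable over $\overline{\F}_{p}$, so its centraliser in $\mathfrak{sl}_{d}(\F_{p})$ is a non-zero proper $\Gamma$-invariant subspace. This is impossible.

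So $\Gamma$ contains elements of order $p$, and their logarithms span $\mathfrak{sl}_{d}(\F_{p})$ by irreducibility. The one-parameter groups $t \mapsto \exp(t\log g)$ through these elements therefore generate the algebraic group $\SL_{d}$. For $p$ large in terms of $d$, Nori's theorem \cite[Theorem B]{No} states that $\Gamma$ contains all the $\F_{p}$-points of order $p$ of the algebraic group so generated. Hence $\Gamma = G_{1}$.

Next, I use the product theorem of Pyber and Szab\'o \cite{PS} and Breuillard, Green and Tao \cite{BGT}, which for $d = 2$ is due to Helfgott \cite{He}. It states that a symmetric generating set $1 \in X \subset G_{1}$ satisfies either $|X^{3}| \geq |X|^{1 + c}$ or $X^{3} = G_{1}$. After $O(1)$ applications,
\begin{displaymath} |A^{O(1)}|_{1} \geq \min\{e^{2LH},|G_{1}|\}. \end{displaymath}
If the minimum is $e^{2LH}$, the proof is complete. Otherwise, replace $A$ by a bounded power of itself, so that $A$ maps onto $G_{1}$, and redefine $T$ accordingly. Lemmas \ref{commutators}, \ref{scalars} and \ref{window} remain valid, with $y = y' = 0$.

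For $p \geq 5$, every lift of $1 + e_{12}$ to $G_{2}$ has $p$-th power $1 + pe_{12}$, so the map $G_{2} \to G_{1}$ does not split. A section $\psi \colon G_{1} \to A$ is thus not a homomorphism modulo $p^{2}$, and some product $\psi(g)\psi(g')\psi(gg')^{-1} \in A^{3}$ has depth exactly $1$. By Lemma \ref{commutators}, a bounded power of $A$ contains elements of each depth $1 \leq a \leq 3L$.

The matrices $\diag(u,u^{-1},1,\ldots,1)$ show that $|T|_{1} \geq (p - 1)/4$. By the Cauchy--Davenport inequality, $B := \langle T \rangle_{5}$ satisfies $|B|_{1} = p$. Lemma \ref{window}, with $\lambda = 1$ and $m = 1$, now shows that a bounded power of $A$ covers $K_{a}/K_{a + 1}$ for $1 \leq a \leq 3L$. So, a bounded power of $A$ maps onto $G_{3L}$. Since $p$ is large and $H \leq D\log p$,
\begin{displaymath} |A^{O(1)}|_{n} \geq p^{(D - 1/8)\min\{n,3L\}} \geq \min\{e^{2LH},p^{(D - 1/8)n}\}. \end{displaymath}
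This completes the proof of Theorem \ref{growth}, apart from Proposition \ref{ringProp}.

\subsection{A sum-product theorem in $\Z_{p}$} The proof distinguishes whether or not a set of ratios has a gap. This device goes back to Bourgain, Katz and Tao \cite{BKT} and Glibichuk and Konyagin \cite{GK} in finite fields, and to Guth, Katz and Zahl \cite{GKZ} in the discretised setting.

\begin{proof}[Proof of Proposition \ref{ringProp}] Say that $B \subset \Z_{p}$ is \emph{derived} from $P \subset \Z_{p}$, if
\begin{displaymath} \lambda B \subset \Phi(P,\ldots,P), \end{displaymath}
where $\lambda \in \Z_{p}$, $v(\lambda) = O_{M}(u)$, and $\Phi$ is a non-constant homogeneous integer polynomial whose degree, coefficients and number of variables are $O_{M}(1)$. By homogeneity, a chain of $O_{M}(1)$ derivations is again a derivation. So, it suffices to derive a suitable set $B$ from $T$.

Let $P \subset \Z_{p}$ be a set of at least two elements, which are distinct modulo $p^{r}$, where $u \leq r = O_{M}(u)$. Put $r_{0} := \lceil r/10 \rceil$ and
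\begin{displaymath} \calR := \Z_{p} \cap \left\{\frac{a - a'}{b - b'} : a,a',b,b' \in P, \: b \neq b'\right\}. \end{displaymath}
Every element of $\calR \cup (\calR + 1)$ is a ratio of two linear forms in elements of $P$, and the denominator has valuation less than $r$.

\emph{Case 1: $|\calR|_{r_{0}} < p^{r_{0}}$.} The image of $\calR$ in $\Z/p^{r_{0}}\Z$ is a non-empty proper subset, so it is not closed under adding $1$. Pick $\xi \in \calR + 1$, which is not congruent to any element of $\calR$ modulo $p^{r_{0}}$. For $a,a',b,b' \in P$ with $b \neq b'$,
\begin{displaymath} v((a' + \xi b) - (a + \xi b')) = v(b - b') + v\left(\xi - \frac{a - a'}{b - b'}\right) \leq (r - 1) + (r_{0} - 1). \end{displaymath}
This also holds when the ratio lies outside $\Z_{p}$, since the second valuation is then negative. If $b = b'$ and $a \neq a'$, the left hand side is at most $r - 1$. Therefore the set $P + \xi P$, which is derived from $P$, satisfies
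\begin{equation}\label{squaring} |P + \xi P|_{\lfloor 1.1r \rfloor} = |P|^{2}. \end{equation}

\emph{Case 2: $|\calR|_{r_{0}} = p^{r_{0}}$.} Then $|P|^{4} \geq p^{r/10}$, that is, $|P| \geq p^{2\sigma r}$ with $\sigma = 1/80$. Choose $0 \leq i \leq r$ and $a_{0} \in P$ to maximise $p^{\sigma i}|P \cap (a_{0} + p^{i}\Z_{p})|$, and let
\begin{displaymath} P' := \Z_{p} \cap p^{-i}(P - a_{0}). \end{displaymath}
Then $|P'| \geq p^{\sigma r}$. For $1 \leq j \leq r$, every residue class modulo $p^{j}$ contains at most $p^{-\sigma j}|P'|$ elements of $P'$. This follows from maximality if $i + j \leq r$, and otherwise the class contains at most one element of $P'$.

For a character $\chi$ of $\Z/p^{r_{0}}\Z$, write $\phi(\chi,\xi) := |P'|^{-1}\sum_{a \in P'}\chi(\xi a)$. If $\chi$ has order $p^{j}$, and $\xi$ is uniformly distributed modulo $p^{r_{0}}$, then $\mathbb{E}|\phi(\chi,\xi)|^{2}$ is the probability that two random elements of $P'$ are congruent modulo $p^{j}$. This is at most $p^{-\sigma j}$. For independent and uniform $\xi_{1},\ldots,\xi_{480}$, it follows that
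\begin{displaymath} \mathbb{E}\sum_{\chi \neq 1}\prod_{l = 1}^{480}|\phi(\chi,\xi_{l})| \leq \sum_{j \geq 1} p^{j}p^{-3j} < 1. \end{displaymath}
Fix a choice for which the sum is less than $1$, and represent the $\xi_{l}$ by elements of $\calR$. By Fourier inversion, the set $B_{0} := \xi_{1}P' + \ldots + \xi_{480}P'$ meets every residue class modulo $p^{r_{0}}$. Clearing denominators shows that $B_{0}$ is derived from $P$.

To increase the modulus, pick $\beta_{x} \in B_{0}$ in every class $x \in \Z/p^{r_{0}}\Z$. The numbers $\beta_{x} + \beta_{1} - \beta_{x + 1}$ are divisible by $p^{r_{0}}$, and their sum is $p^{r_{0}}\beta_{1}$. Since $\beta_{1}$ is a unit, one of them, say $\tau$, has valuation exactly $r_{0}$. The set
\begin{displaymath} B := \sum_{l = 0}^{9}\tau^{l}\beta_{1}^{9 - l}B_{0} \end{displaymath}
is derived from $B_{0}$, and satisfies $|B|_{m} = p^{m}$ with $m = 10r_{0} \in [r,10r]$.

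To finish the proof, start with $r = u$ and a set $P \subset T$ of representatives for $T$ modulo $p^{u}$. As long as Case 1 occurs, replace $(P,r)$ by $(P + \xi P,\lfloor 1.1r \rfloor)$. By \eqref{squaring}, each replacement multiplies the ratio $\log|P|/\log p^{r}$ by at least $2/1.1$. After $O_{M}(1)$ steps, either this ratio is at least $Ms$, or Case 2 has occurred. These are the two alternatives of the proposition. \end{proof}

\begin{thebibliography}{99}
\bibitem{BB1} O. Becker and E. Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.
\bibitem{BB2} O. Becker and E. Breuillard, \emph{Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.
\bibitem{BG1} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_{2}(\F_{p})$}, Ann. of Math. 167 (2008).
\bibitem{BG2} J. Bourgain and A. Gamburd, \emph{Expansion and random walks in $\SL_{d}(\Z/p^{n}\Z)$, I and II}, J. Eur. Math. Soc. 10 (2008) and 11 (2009).
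\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004).
\bibitem{BV} J. Bourgain and P. Varj\'u, \emph{Expansion in $\SL_{d}(\Z/q\Z)$, $q$ arbitrary}, Invent. Math. 188 (2012).
\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. 21 (2011).
\bibitem{GS} A. Gamburd and M. Shahshahani, \emph{Uniform diameter bounds for some families of Cayley graphs}, Int. Math. Res. Not. (2004).
\bibitem{GK} A. Glibichuk and S. Konyagin, \emph{Additive properties of product sets in fields of prime order}, in Additive Combinatorics, CRM Proc. Lecture Notes 43 (2007).
\bibitem{GKZ} L. Guth, N. Katz and J. Zahl, \emph{On the discretized sum-product problem}, Int. Math. Res. Not. (2021).
\bibitem{HS} W. He and N. de Saxc\'e, \emph{Trou spectral dans les groupes simples}, arXiv:2103.06679.
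\bibitem{He} H. Helfgott, \emph{Growth and generation in $\SL_{2}(\Z/p\Z)$}, Ann. of Math. 167 (2008).
\bibitem{Ko} E. Kowalski, \emph{Explicit growth and expansion for $\SL_{2}$}, Int. Math. Res. Not. (2013).
\bibitem{LW} A. Lubotzky and B. Weiss, \emph{Groups and expanders}, in Expanding Graphs, DIMACS Ser. 10 (1993).
\bibitem{No} M. Nori, \emph{On subgroups of $\mathrm{GL}_{n}(\F_{p})$}, Invent. Math. 88 (1987).
\bibitem{PS} L. Pyber and E. Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. 29 (2016).
\bibitem{Ra} Yu. P. Razmyslov, \emph{Identities of Algebras and Their Representations}, Amer. Math. Soc., 1994.
\bibitem{SG} A. Salehi Golsefidy, \emph{Super-approximation, I: $p$-adic semisimple case}, Int. Math. Res. Not. (2017).
\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991).
\bibitem{SSV} B. Sudakov, E. Szemer\'edi and V. Vu, \emph{On a question of Erd\H{o}s and Moser}, Duke Math. J. 129 (2005).
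\bibitem{Ta} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica 28 (2008).
\bibitem{Va} P. Varj\'u, \emph{Random walks in compact groups}, Doc. Math. 18 (2013); arXiv:1209.1745.
\end{thebibliography}

\end{document}
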